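\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\BA{{\mathbb{A}}}
\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BP{{\mathbb{P}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\DD{{\mathcal{D}}}
\def\CF{{\mathcal{F}}}
\def\CK{{\mathcal{K}}}
\def\CL{{\mathcal{L}}}
\def\CM{{\mathcal{M}}}
\def\CO{{\mathcal{O}}}
\def\CT{{\mathcal{T}}}
\def\CU{{\mathcal{U}}}
\def\fS{{\mathfrak{S}}}
\def\fZ{{\mathfrak{Z}}}
\def\Ar{{\CA^{(r)}}}
\def\LA{\Lambda_{\BA^2}}
\def\LS{\Lambda_S}
\def\GS{\Gamma_S}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

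\title{The universal sheaf and three elements of the elliptic Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} showed that the universal sheaf, viewed as an operator from symmetric functions to the $K$--theory of a moduli space of sheaves, commutes with half of the elliptic Hall algebra. We give a short proof, for the plane and for projective surfaces, which compares the two actions on only three elements of the algebra.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $r$ be a positive integer, and let $\CM^f$ be the moduli space of framed sheaves of rank $r$ on the plane, with its action of the torus $T = (\BC^*)^2 \times (\BC^*)^r$. Carlsson, Nekrasov and Okounkov \cite{CNO} proposed to treat the tensor powers of the universal sheaf $\CU$ on $\CM^f \times \BA^2$ as the kernel of an operator in $K$--theory. In the form used by Negu\c{t} \cite{N}, this operator is:
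\begin{gather*}
\Gamma : \LA = \bigoplus_{k \geq 0} K_{(\BC^*)^2 \times \fS(k)}(\BA^{2k}) \longrightarrow K_T(\CM^f), \\
\Gamma(f) = \Big( \CU_1 \otimes \dots \otimes \CU_k \otimes f \, \big|_{\CM^f \times \{\text{origin}\}} \Big)^{\fS(k)},
\end{gather*}
where $\CU_i$ is pulled back from the $i$--th copy of $\BA^2$. For $r=1$, a closed formula was found in \cite{CNO}; it is a geometric version of an identity of Garsia, Haiman and Tesler \cite{GHT}. For general $r$, the operator was characterized in \cite{N} by means of the \underline{elliptic Hall algebra} $\CA$. This algebra has generators $P_{n,m}$ indexed by nonzero lattice points, an action $\Psi$ on $\LA$, and an action $\Phi$ on $K_T(\CM^f)$. Let $\Ar$ be the subalgebra generated by the $P_{n,m}$ in the open half plane $m + nr > 0$.

\begin{theorem}[{\cite[Theorem 1.1]{N}}]
\label{thm:plane}
We have $\Phi(a) \Gamma = \Gamma \Psi(a)$ for all $a \in \Ar$. Over $\BF = \mathrm{Frac}(\Rep_T)$, every linear map with this property is a scalar multiple of $\Gamma$.
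\end{theorem}

\noindent As in \cite{N}, the scalar is fixed by asking that $\Gamma(1)$ be $1$ on the component $c_2 = 0$.

Now let $\CM^s$ be a moduli space of stable sheaves of rank $r$ on a smooth projective surface $S$, under the hypotheses of \cite{N} (see Subsection \ref{sub:assumptions}). Pushing forward along $S^k$, instead of restricting to the origin, gives:
\begin{equation}
\label{eqn:gamma s}
\begin{gathered}
\GS : \LS = \bigoplus_{k \geq 0} K_{\fS(k)}(S^k) \longrightarrow K(\CM^s), \\
\GS(f) = \mathrm{pr}_* \big( \CU_1 \otimes \dots \otimes \CU_k \otimes f \big)^{\fS(k)}.
\end{gathered}
\end{equation}
There are again actions $\Psi$ and $\Phi$, whose operators now depend on a point of $S$.

\begin{theorem}[{\cite[Theorem 1.2]{N}}]
\label{thm:surface}
We have $\Phi(a) \GS = \GS \Psi(a)$ as maps from $\LS$ to $K(\CM^s \times S)$, for all $a \in \Ar$.
\end{theorem}

\noindent The proofs in \cite{N} treat every lattice point $(n,m)$ in the half plane. Both sides are written as $|n|$--fold contour integrals, and the contours are moved across the origin. The integral for $\Phi$ is \cite[Proposition 5.12]{Wsurf}, and comes from a chain of correspondences between flags of sheaves.

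We will look only at $P_{0,1}$ and at the two elements $P_{1,-r}$ and $P_{-1,r}$. The last two lie on the boundary of the half plane, and the theorems are false for them. However, one push-forward from a projectivization shows that the error is multiplication by $(\det \CU)^{\mp 1}$, up to a sign and a power of the canonical class. This error is central, so it disappears from commutators. Since commutators with the two boundary elements produce generators of $\Ar$ out of $P_{0,1}$, the theorems follow. No multiple integral has to be derived or compared.

We take from the literature the actions $\Phi$ and the action $\Psi$ for the plane, without which the theorems cannot be stated, and standard facts on the moduli spaces and their length one Hecke correspondence. The action $\Psi$ for a projective surface is a result of \cite{N}, proved there by checking relations with the help of the shuffle algebra. We do not assume it, but deduce it from the case of the plane by the Leibniz rule.

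Several ingredients are due to others. The length one computation goes back to \cite{Mod, Shufsurf}; see \cite{MMSV} for its use in cohomology. Induction on empty lattice triangles is the method of \cite{BS}, and it is combined with division by quantum integers in \cite{Wsurf, N}. In rank one, identifying an operator by how it commutes with multiplication by $p_1$ and a few Macdonald-type operators is a familiar technique \cite{GHT, GM}; see also \cite{BCS} for a proposed higher rank form of the identity of \cite{GHT}. What we add is the use of the boundary elements, and of the fact that their error is central.

\section{The case of framed sheaves on the plane}
\label{sec:plane}

\subsection{}
\label{sub:functions}

The ground field $\BC$ is algebraically closed of characteristic $0$. All $K$--theory groups have rational coefficients, and all functors are derived. We write:
$$
q = q_1q_2, \quad \hbar_k = (1-q_1^k)(1-q_2^k), \quad \hbar = \hbar_1, \quad [k] = 1 + q^{-1} + \dots + q^{1-k}.
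$$
Let $p_k$ and $h_k$ be the power sum and complete symmetric functions, with $h_k = 0$ for $k<0$. For a $K$--theory class $E$, let $g \mapsto g[E]$ be the ring homomorphism that takes $p_k$ to the $k$--th Adams operation of $E$. The Frobenius character identifies a symmetric function $g$ of degree $k$ with a virtual $\fS(k)$--module, and:
\begin{equation}
\label{eqn:atiyah}
\big( g \otimes E^{\otimes k} \big)^{\fS(k)} = g[E]
\end{equation}
for any bounded complex of vector bundles $E$ (\cite{At}).

Restriction to the origin $\circ$ identifies $\LA$ with $\BQ[q_1^{\pm 1}, q_2^{\pm 1}][p_1,p_2,\dots]$, where $q_1,q_2$ are the characters of the coordinates. If $\CU_\circ$ is the restriction of $\CU$ to $\CM^f \times \{\circ\}$, then \eqref{eqn:atiyah} gives:\footnote{Identifying by push-forward from the origin would rescale $p_k$ by $\hbar_k$. The normalization is fixed by \eqref{eqn:evaluation}, which is also the formula from which the proof in \cite{N} starts.}
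\begin{equation}
\label{eqn:evaluation}
\Gamma(f) = f[\CU_\circ].
\end{equation}
Put $p_k^\dagger = k \hbar_k \, \partial / \partial p_k$, and define operators $t_j^\pm$ by:
$$
\sum_{j \geq 0} t_j^\pm z^j = \exp \left[ \mp \sum_{k \geq 1} \frac {p_k^\dagger z^k}k \right].
$$
By Taylor's formula, this series performs the substitution $p_k \mapsto p_k \mp \hbar_k z^k$. Finally, define symmetric functions $h_i^\pm$ by $h_i^+[E] = h_i[E]$ and $h_i^-[E] = -q \, h_i[-E/q]$.

\subsection{}
\label{sub:algebra}

We normalize the elliptic Hall algebra of \cite{BS} as in \cite[Definition 2.7]{N}. Over $\BQ(q_1,q_2)$, it is generated by elements $P_v$ for $v \in \BZ^2 \setminus 0$, and central elements $c_1^{\pm 1}, c_2^{\pm 1}$. Let $\CA$ be the algebra they generate over the ring $R$ of symmetric Laurent polynomials in $q_1,q_2$ with rational coefficients. Define the \underline{height} of a lattice point, and a vector of height zero, by:
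$$
\hgt(n,m) = m + nr, \qquad e = (1,-r).
$$
Then $\Ar$ is the $R$--subalgebra generated by the $P_v$ with $\hgt(v)>0$.\footnote{For primitive $v$, the generators $H_{kv}$ of \cite{N} are the same polynomials in the $P_{jv}$ as the $h_k$ are in the $p_j$, so they generate the same algebra. For the plane one may also allow non-symmetric coefficients, since all the maps are linear in $q_1$ and $q_2$.}

We need only one family of defining relations. Suppose that $\det(u,v) = 1$ and $k \geq 1$, and let $u' = kv-u$. The triangle with vertices $0,u,kv$ has no interior lattice points, and the corresponding relation is:
$$
[P_u,P_{u'}] = \frac {\hbar \gamma}{q^{-1}-1} \cdot \left( \text{coefficient of } z^k \text{ in } \exp \left[ \sum_{j \geq 1} \frac {1-q^{-j}}j P_{jv} z^j \right] \right).
$$
Here $\gamma$ is a monomial in $c_1^{\pm 1},c_2^{\pm 1}$, equal to $1$ unless the first coordinates of $u,u'$ satisfy $n \leq 0 \leq n'$. As $k = \det(u,u') = n \hgt(u') - n' \hgt(u)$ is positive, this exception cannot occur when both heights are non-negative. Thus, if $\hgt(u), \hgt(kv-u) \geq 0$, then:
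\begin{equation}
\label{eqn:triangle}
[P_u,P_{kv-u}] = - \hbar \left( \frac {[k]}k P_{kv} + \cdots \right).
\end{equation}
The dots stand for a polynomial over $R$ in $P_v,\dots,P_{(k-1)v}$, which is zero if $k=1$.

\begin{lemma}
\label{lem:generation}
Let $\CB \subset \CA$ be an $R$--subalgebra containing $P_{0,1}$. Suppose that $\CB$ contains every $c \in \CA$ which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\hbar c = [a,b]$ for some $a \in \CB \cup \{P_e,P_{-e}\}$ and $b \in \CB$;
\item[(b)] $[k] c \in \CB$ for some $k \geq 1$.
\end{enumerate}
Then $\Ar \subset \CB$.
\end{lemma}

\begin{proof}
We show that $P_w \in \CB$ by induction on $\hgt(w) \geq 1$. The points of height $1$ are $(0,1) + \BZ e$. For such a point $w$, relation \eqref{eqn:triangle} reads $[P_{\pm e}, P_w] = \mp \hbar P_{w \pm e}$, so (a) reaches all of them from $(0,1)$.

Let $\hgt(w) \geq 2$, and write $w = kv$ with $v$ primitive and $k \geq 1$. Choose $u$ with $\det(u,v) = 1$, and add a multiple of $v$ to it so that $0 < \hgt(u) \leq \hgt(v)$. Then $\hgt(u) < \hgt(w)$. This is clear if $k>1$, and if $k=1$ it holds because the heights of a basis of $\BZ^2$ are coprime. By induction, $\CB$ contains $P_u$, $P_{w-u}$ and the $P_{jv}$ with $0<j<k$. Applying (a) and then (b) to \eqref{eqn:triangle} gives $P_w \in \CB$.
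\end{proof}

\subsection{}
\label{sub:moduli}

Let us recall the geometry. For a two-term complex of vector bundles $E = [E_1 \to E_0]$, let $\BP(E)$ be the zero locus of $E_1 \to E_0 \to \CO(1)$ in the bundle of rank one quotients of $E_0$. We use this notation only when the section is regular.

We have $K_T(\CM^f) = \prod_{d \geq 0} K_T(\CM^f_d)$, where the component $\CM^f_d$ with $c_2 = d$ is smooth of dimension $2rd$. Its fixed points are indexed by $r$--tuples of partitions of total size $d$. It is paved by Bia{\l}ynicki-Birula cells, so $K_T(\CM_d^f)$ is a free $\Rep_T$--module (\cite[Section 3]{NY}, \cite[Section 5.5]{CG}). The monad description represents $\CU_\circ$ by a two-term complex of class $u_1 + \dots + u_r - \hbar \CT$, where the $u_i$ are the framing characters and $\CT$ is a vector bundle (\cite[Section 2]{Mod}). In particular, $\det \CU_\circ = u_1 \cdots u_r$ is a scalar.

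The \underline{Hecke correspondence} $\fZ$ parametrizes pairs $\CF \supset \CF'$ with $\CF/\CF' \cong \BC_\circ$. It has projections $\pi_-$ and $\pi_+$ to $\CM^f$, which remember $\CF$ and $\CF'$ respectively, and a line bundle $\CL$ with fibers $\CF/\CF'$. Its component in $\CM_d^f \times \CM_{d+1}^f$ is smooth of dimension $2rd+r-1$ (\cite[Proposition 3.1]{SV2}), and by \cite[Section 3]{Mod}:
\begin{equation}
\label{eqn:projectivizations}
\begin{aligned}
&\pi_- \text{ identifies } (\fZ,\CL) \text{ with } \big( \BP(\CU_\circ), \CO(1) \big), \\
&\pi_+ \text{ identifies } (\fZ,\CL) \text{ with } \big( \BP(q \, \CU_\circ^\vee[1]), \CO(-1) \big).
\end{aligned}
\end{equation}
We set:
\begin{equation}
\label{eqn:kappa}
\kappa_+ = \frac {(-1)^{r-1}}{\det \CU_\circ}, \qquad \kappa_- = \frac {(-1)^r \det \CU_\circ}{q^{r-1}}, \qquad \omega_+ = 1, \qquad \omega_- = \kappa_- \CL^{-r}.
\end{equation}

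\begin{theorem}[\cite{FHHSY, FT, SV1, Mod}]
\label{thm:actions}
There are actions $\Psi$ and $\Phi$ of $\CA$ on $\LA$ and $K_T(\CM^f)$, with $(c_1,c_2)$ acting by $(1,q^{-1})$ and $(q^r,1)$ respectively, such that for all $k \geq 1$ and $m \in \BZ$:
\begin{align}
\Psi(P_{0,k}) &= p_k, & \Psi(P_{\pm 1,m}) &= \sum_{j \geq 0} h^\pm_{m+j} t_j^\pm, \label{eqn:psi} \\
\Phi(P_{0,k}) &= p_k[\CU_\circ], & \Phi(P_{\pm 1,m}) &= \pi_{\mp *} \big( \omega_\pm \CL^m \cdot \pi_\pm^* \big). \label{eqn:phi}
\end{align}
\end{theorem}

\noindent These are the actions in Theorem \ref{thm:plane}.\footnote{The prefactor printed in \cite[Theorems 2.18 and 3.12]{N} is $-\kappa_-$. Our sign is the one used in the proofs there (Propositions 2.20 and 3.28), and it is forced by the relations of $\CA$. For $r=1$, one sees this by applying $[P_{1,0},P_{-1,1}] = -\hbar P_{0,1}$ to the class of the point $\CM_0^f$.}

\subsection{}

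By \eqref{eqn:evaluation}, the operator $\Gamma$ commutes with $P_{0,k}$ for $k \geq 1$. Here is what happens on the boundary of the half plane.

\begin{proposition}
\label{prop:boundary}
We have $\big( \Phi(P_{\pm e}) - \kappa_\pm \big) \Gamma = \Gamma \Psi(P_{\pm e})$.
\end{proposition}

\begin{proof}
If $E$ has rank $s$ and $\pi$ is the projection of $\BP(E)$, then for all $i \in \BZ$:
$$
\pi_* \CO(i) = h_i[E] - \frac {(-1)^s}{\det E} \, h_{-i-s}[E^\vee].
$$
Indeed, this says that $\sum_i z^i \pi_*\CO(i)$ is the expansion at $0$ minus the expansion at $\infty$ of $\wedge_{-z}(E_1) / \wedge_{-z}(E_0)$, where $\wedge_{-z} = \sum_j (-z)^j \wedge^j$. For $E_1 = 0$ this is the cohomology of a projective bundle, and the Koszul complex multiplies the series by $\wedge_{-z}(E_1)$. In the two cases of \eqref{eqn:projectivizations}, we obtain:
\begin{align*}
\pi_{-*}(\omega_+ \CL^i) &= h_i^+[\CU_\circ] + \kappa_+ h_{-r-i}[\CU_\circ^\vee], \\
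\pi_{+*}(\omega_- \CL^i) &= h_i^-[\CU_\circ] + \kappa_- h_{r-i}[-q \, \CU_\circ^\vee].
\end{align*}
The last term is $\kappa_\pm$ for $i = \mp r$, and it vanishes for $i > \mp r$.

On $\fZ$ we have $\pi_\pm^* \CU_\circ = \pi_\mp^* \CU_\circ \mp \hbar \CL$, so the definition of $t_j^\pm$ gives:
\begin{equation}
\label{eqn:shift}
\pi_\pm^* \Gamma(f) = \sum_{j \geq 0} \CL^j \cdot \pi_\mp^* \Gamma(t_j^\pm f).
\end{equation}
By the projection formula:
\begin{align*}
\Phi(P_{\pm e}) \Gamma(f) &= \sum_{j \geq 0} \pi_{\mp *} \big( \omega_\pm \CL^{j \mp r} \big) \, \Gamma(t_j^\pm f) \\
&= \kappa_\pm \Gamma(f) + \sum_{j \geq 0} h^\pm_{j \mp r}[\CU_\circ] \, \Gamma(t_j^\pm f).
\end{align*}
Since $g[\CU_\circ] \Gamma(f) = \Gamma(gf)$ for any $g$ and $f$, the last sum is $\Gamma(\Psi(P_{\pm e}) f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The elements $a \in \CA$ with $\Phi(a) \Gamma = \Gamma \Psi(a)$ form an $R$--subalgebra $\CB$, which contains $P_{0,1}$. Since $\kappa_\pm$ are scalars, for any $b \in \CB$ we have:
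$$
[\Phi(P_{\pm e}), \Phi(b)] \, \Gamma = [\Phi(P_{\pm e}) - \kappa_\pm, \Phi(b)] \, \Gamma = \Gamma \, [\Psi(P_{\pm e}), \Psi(b)].
$$
Hence $[P_{\pm e}, b] \in \CB$. Factors of $\hbar$ and $[k]$ can be cancelled because $K_T(\CM^f)$ is torsion free, so Lemma \ref{lem:generation} gives $\Ar \subset \CB$.

For uniqueness we use a Vandermonde argument, as does \cite{N}. Let $\Gamma'$ be an $\BF$--linear map from $\LA \otimes \BF$ to $\prod_d (K_T(\CM_d^f) \otimes \BF)$ which commutes with $\Ar$, and let $\xi = (\xi_d)_{d \geq 0} = \Gamma'(1)$. As $\CM_0^f$ is a point, we may subtract a multiple of $\Gamma$ and assume that $\xi_0 = 0$. Commutation with the $P_{0,k}$ gives $\Gamma'(f) = f[\CU_\circ] \xi$, so we must show that $\xi = 0$.

From $\Psi(P_{1,m}) 1 = h_m$ we get $\Phi(P_{1,m}) \xi = h_m[\CU_\circ] \xi$ for all $m \geq 0$. Thus $\xi_d = 0$ implies $\pi_{-*}(\CL^m \pi_+^* \xi_{d+1}) = 0$. At a fixed point $\mu \in \CM_d^f$, the localization formula turns this into:
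$$
\sum_{\lambda = \mu + \square} \chi_\square^m \cdot \tau_{\lambda \mu} \cdot \xi_{d+1}|_\lambda = 0 \qquad \text{for all } m \geq 0.
$$
The sum runs over the ways to add a box to $\mu$, and $\chi_\square = u_i q_1^a q_2^b$ for the box $(a,b)$ of the $i$--th partition. The coefficient $\tau_{\lambda\mu}$ is a ratio of Euler classes at isolated fixed points of smooth varieties, so it is nonzero. The weights $\chi_\square$ are distinct, hence $\xi_{d+1}|_\lambda = 0$ for each $\lambda$ in the sum. Every fixed point of $\CM_{d+1}^f$ occurs for some $\mu$, so $\xi_{d+1} = 0$.
\end{proof}

\section{The case of projective surfaces}
\label{sec:surfaces}

\subsection{}
\label{sub:assumptions}

Let $S$ be a smooth projective surface, $H$ an ample divisor and $\mathsf{c}_1 \in H^2(S,\BZ)$. Assumptions A and S of \cite{N} are that $\gcd(r, \mathsf{c}_1 \cdot H) = 1$, and that either $\CK_S \cong \CO_S$ or $\CK_S \cdot H < 0$. The moduli spaces $\CM_d^s$ of $H$--stable sheaves with invariants $(r,\mathsf{c}_1,d)$ are then smooth and projective. They carry universal sheaves, which are chosen compatibly as $d$ varies (\cite[Subsection 5.9]{Shufsurf}). We put $\CM^s = \bigsqcup_d \CM_d^s$, and its $K$--theory is the product over $d$.

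The correspondence $\fZ$ now parametrizes pairs with $\CF/\CF' \cong \BC_x$ for some $x \in S$, and the maps $\pi_\pm : \fZ \to \CM^s \times S$ also remember $x$. By \cite[Section 2]{Shufsurf}, $\fZ$ is smooth and \eqref{eqn:projectivizations} holds with $\CU$ and $\CK_S$ in place of $\CU_\circ$ and $q$. Moreover, there is an exact sequence of $\fZ$--flat sheaves on $\fZ \times S$:
\begin{equation}
\label{eqn:ses}
0 \longrightarrow \CU' \longrightarrow \CU \longrightarrow \CL \otimes \CO_x \longrightarrow 0.
\end{equation}
Here and below, $\CO_x$ is the structure sheaf of the graph of a map $x$ to $S$.

\subsection{}
\label{sub:parameters}

For a smooth projective variety $Y$, let $V(Y)$ be one of the groups:
$$
K(\CM^s \times Y), \qquad \LS(Y) = \bigoplus_{k \geq 0} K_{\fS(k)}(S^k \times Y).
$$
As usual in this subject, operators $\alpha : V(\mathrm{pt}) \to V(S)$ and identities between them are understood at the level of correspondences, since otherwise they could not be composed (see \cite[Section 3]{Survey}). For any map $x : Y \to S$, pulling back the kernel of $\alpha$ gives a $K(Y)$--linear endomorphism $\alpha_x$ of $V(Y)$, compatible with pull-back in $Y$. We recover $\alpha$ from $Y = S$ and $x = \mathrm{Id}$, and we will prove all identities for every $Y$. Elements of $R$ give operators by $q_1 + q_2 \mapsto \Omega_S^1$ and $q \mapsto \CK_S$.

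For $x,y : Y \to S$, let $\Delta_{xy} \in K(Y)$ be the pull-back of the structure sheaf of the diagonal of $S \times S$. The self-intersection and projection formulas give:
\begin{equation}
\label{eqn:diagonal}
\Delta_{xx} = x^* \hbar, \qquad \Delta_{xy} \alpha_x = \Delta_{xy} \alpha_y.
\end{equation}
There is also a \underline{cancellation rule}: a factor $\Delta_{xy}$ may be removed from both sides of an identity which holds for all $Y,x,y$ and does not otherwise involve $y$. To see this, replace $Y$ by $Y \times S$, let $y$ be the second projection, and push forward to $Y$. This sends $\Delta_{xy} = [\CO_x]$ to $1$.

In this notation, the notion of action in \cite{Hecke, N} takes the following form.

\begin{definition}
A \underline{strong action} $\Phi$ on $V$ assigns an operator to each $a \in \CA$ so that, for all $x,y : Y \to S$, the map $a \mapsto \Phi_x(a)$ is an $R$--algebra homomorphism and:
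\begin{equation}
\label{eqn:strong}
[\Phi_x(a), \Phi_y(b)] = \Delta_{xy} \Phi_x(c) \qquad \text{whenever } [a,b] = \hbar c.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Section 4]{Hecke}}]
There is a strong action $\Phi$ on $K(\CM^s)$ for which \eqref{eqn:phi} holds, with $\CU$ in place of $\CU_\circ$ in both \eqref{eqn:kappa} and \eqref{eqn:phi}.
\end{theorem}

\subsection{}

Let us construct $\Psi$. Induction of external tensor products makes $\LS(Y)$ a commutative $K(Y)$--algebra. For a symmetric function $g$ of degree $k$, put:
$$
g_x = g \otimes \CO_x^{\boxtimes k} \in \LS(Y), \qquad g_x^\dagger(f) = \Hom_{\fS(k)} \big( g, f|_{s_1 = \dots = s_k = x} \big),
$$
where $s_i$ is the coordinate on the $i$--th copy of $S$, and $g_x^\dagger(f) = 0$ if $\deg f < k$. Both $g \mapsto g_x$ and $g \mapsto g_x^\dagger$ are ring homomorphisms, the latter by Frobenius reciprocity. By symmetry, the operators $g_x^\dagger$ for various $g$ and $x$ commute with each other. Note that $\Hom_{\fS(k)}(p_k,-)$ is the trace of a $k$--cycle.

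The following Heisenberg relation is \cite[Proposition 3.14]{N}; see also \cite{CNO, Wang}. We reprove it, starting from Mackey's formula as in \cite{N}.

\begin{lemma}
\label{lem:heisenberg}
We have $[p_{k,x}^\dagger, p_{l,y}] = \delta_k^l \, k \, \Delta_{xy} \, x^*(\hbar_k/\hbar)$.
\end{lemma}

\begin{proof}
Restrict a product $ff'$ of degree $n$ to $\fS(k) \times \fS(n-k)$. It splits according to the number $i$ of the first $k$ coordinates which belong to $f$, and the $i$--th summand is induced from $\fS(i) \times \fS(k-i) \times \fS(n-k)$. A $k$--cycle has trace zero on it unless $i \in \{0,k\}$. Hence $p_{k,x}^\dagger$ is a derivation, and it remains to compute $p_{k,x}^\dagger(p_{l,y})$.

This class vanishes for $l<k$ by degree, and for $l>k$ because the character $p_l$ is supported on $l$--cycles. For $l=k$ it is the trace of a $k$--cycle on $p_k \otimes C^{\otimes k}$, where $C$ is the restriction of $\CO_y$ to the graph of $x$. The trace on $p_k$ is $k$, and the trace on $C^{\otimes k}$ is $p_k[C] = p_k[\Delta_{xy}]$ by \eqref{eqn:atiyah}. Finally, the Adams--Riemann--Roch formula (\cite[Chapter V]{FL}) for the diagonal, whose conormal bundle has Chern roots $q_1,q_2$, states that $p_k[\CO_\Delta] = \Delta_*(\hbar_k/\hbar)$.
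\end{proof}

\subsection{}

Let $\DD$ be the algebra of operators on $\LA$ of the form:
$$
D = \sum_{\mu = (\mu_1 \geq \mu_2 \geq \dots)} g_\mu \, p_{\mu_1}^\dagger p_{\mu_2}^\dagger \cdots, \qquad g_\mu \in R[p_1,p_2,\dots].
$$
The sum runs over all partitions and may be infinite. The coefficients $g_\mu$ are determined by $D$, as one sees by applying $D$ to monomials of increasing degree. Substituting $p_{k,x}$ and $p_{k,x}^\dagger$ for $p_k$ and $p_k^\dagger$, and pulling back scalars by $x$, we obtain an operator $D_x$ on $\LS(Y)$.

The action on $\LA$ satisfies $\Psi(\CA) \subset \DD$. Indeed, the $P_{0,m}$ act by $R$--multiples of $p_{|m|}$ or $p_{|m|}^\dagger$, and each remaining generator $H_{n,m}$ acts by the constant term of a normally ordered exponential times a series with coefficients in $R$ (\cite{Shuf, Ops}). The action on $\LS$ is defined in \cite{N} by reading these same expressions on $S$, that is, by:
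\begin{equation}
\label{eqn:psi surface}
\Psi_x(a) = \Psi(a)_x.
\end{equation}

\begin{proposition}
Formula \eqref{eqn:psi surface} defines a strong action on $\LS$.
\end{proposition}

\begin{proof}
For $x=y$, Lemma \ref{lem:heisenberg} is the relation $[p_k^\dagger,p_l] = \delta_k^l k \hbar_k$ by which products in $\DD$ are put in normal order. So $D \mapsto D_x$ is an algebra homomorphism. It remains to see that for all $D,D' \in \DD$, we have $[D,D'] \in \hbar \DD$ and:
$$
[D_x,D'_y] = \Delta_{xy} \big( [D,D']/\hbar \big)_x.
$$
By Lemma \ref{lem:heisenberg}, this holds when each of $D,D'$ is a scalar, a $p_k$ or a $p_k^\dagger$. It passes to products by the Leibniz rule, because \eqref{eqn:diagonal} lets us replace $y$ by $x$ next to $\Delta_{xy}$. It passes to infinite sums because only finitely many terms contribute on any given element.
\end{proof}

\subsection{}

Formula \eqref{eqn:gamma s} defines a $K(Y)$--linear map $\GS : \LS(Y) \to K(\CM^s \times Y)$ for every $Y$. Let $\CU_x$ and $\kappa_{\pm,x}$ be the pull-backs of $\CU$ and $\kappa_\pm$ to $\CM^s \times Y$.

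\begin{proposition}
\label{prop:boundary surface}
We have $\Phi_x(P_{0,1}) \GS = \GS \Psi_x(P_{0,1})$ and:
$$
\big( \Phi_x(P_{\pm e}) - \kappa_{\pm,x} \big) \GS = \GS \Psi_x(P_{\pm e}).
$$
\end{proposition}

\begin{proof}
Frobenius reciprocity and \eqref{eqn:atiyah} give:
$$
\GS(g_x f) = \big( g \otimes \CU_x^{\otimes k} \big)^{\fS(k)} \cdot \GS(f) = g[\CU_x] \, \GS(f),
$$
which proves the first claim. For the second, we may assume that $Y = S \times Y'$ and that $x$ is the first projection, as the general case follows by restriction to a graph. The proof of Proposition \ref{prop:boundary} then applies unchanged on $\fZ \times Y'$, once we know \eqref{eqn:shift}.

The sequence \eqref{eqn:ses} gives an $\fS(k)$--equivariant filtration of $\CU^{\boxtimes k}$ with quotients:
$$
\CL^j \otimes \Ind_{\fS(j) \times \fS(k-j)}^{\fS(k)} \Big( \CO_x^{\boxtimes j} \boxtimes {\CU'}^{\boxtimes (k-j)} \Big), \qquad 0 \leq j \leq k.
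$$
Tensoring with $f$, pushing forward along $S^k$ and taking invariants, we find:
$$
\pi_-^* \GS(f) = \sum_{j \geq 0} \CL^j \cdot \pi_+^* \GS(h_{j,x}^\dagger f).
$$
Since $h_{j,x}^\dagger = t_{j,x}^-$, this is \eqref{eqn:shift} with the lower signs. Now apply it to $t_{i,x}^+ f$, multiply by $\CL^i$ and sum over $i$. The generating series of the $t_j^+$ and of the $t_j^-$ are inverse to each other, so the result is \eqref{eqn:shift} with the upper signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The determinant of $\CU$ is no longer a scalar, so we prove that it is central along the way. Let $\CB$ be the set of $a \in \CA$ such that, for all $Y$ and all $x,x' : Y \to S$:
\begin{equation}
\label{eqn:b}
\Phi_x(a) \GS = \GS \Psi_x(a) \qquad \text{and} \qquad [\Phi_x(a), \det \CU_{x'}] = 0.
\end{equation}
This is an $R$--subalgebra containing $P_{0,1}$. It has property (b) of Lemma \ref{lem:generation}, because $x^*[k]$ has rank $k \neq 0$ and is therefore invertible in $K(Y)$.

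The sheaves $\CU$ and $\CU'$ in \eqref{eqn:ses} agree outside codimension $2$ on the smooth variety $\fZ \times S$, so they have the same determinant. By the projection formula, $P_{\pm e}$ satisfy the second condition in \eqref{eqn:b}.

To check property (a), suppose that $[a,b] = \hbar c$ with $a \in \CB \cup \{P_e, P_{-e}\}$ and $b \in \CB$. Put $\kappa = \kappa_{\pm,x}$ if $a = P_{\pm e}$, and $\kappa = 0$ otherwise. Then $\kappa$ commutes with $\Phi_y(b)$, so \eqref{eqn:strong} and Proposition \ref{prop:boundary surface} give:
\begin{align*}
\Delta_{xy} \Phi_x(c) \GS &= [\Phi_x(a) - \kappa, \Phi_y(b)] \, \GS \\
&= \GS \, [\Psi_x(a), \Psi_y(b)] = \Delta_{xy} \GS \Psi_x(c).
\end{align*}
Moreover, $\Delta_{xy} \Phi_x(c)$ commutes with $\det \CU_{x'}$, because $\Phi_x(a)$ and $\Phi_y(b)$ do. Cancelling $\Delta_{xy}$ from both statements shows that $c \in \CB$. By Lemma \ref{lem:generation}, $\Ar \subset \CB$, and the theorem is the case $Y = S$, $x = \mathrm{Id}$ of \eqref{eqn:b}.
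\end{proof}

\end{document}
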